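\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\bf A short proof of the local limit theorem\\ for trees with exponential height weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durhuus and \"Unel determined, for every real $\mu$, the local limit of planar rooted trees $T$ of size $N$ weighted by $e^{-\mu h(T)}$, where $h(T)$ is the height. We give a short, self-contained proof of their theorem. In the multi-spine phase $\mu>0$ it needs no saddle point analysis and no formula for the number of trees of bounded height. The Cauchy--Schwarz inequality shows that subsequential limits solve a linear equation, and H\"older's inequality shows that this equation has only one normalised non-negative solution. The law of the spine and almost sure equivalents for the volume of balls follow quickly.
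\end{abstract}

\section{Introduction}

A uniformly chosen planar tree of size $N$ converges locally, as $N\to\infty$, to a tree with a single spine carrying independent critical Bienaym\'e--Galton--Watson (BGW) branches \cite{Kennedy,Kesten}. The same question is well understood for weights that factorise over the vertices \cite{Janson}. Motivated by loop models on causal triangulations, Durhuus and \"Unel \cite{DU} studied a weight that does not factorise. On the set $\cT_N$ of planar rooted trees with $N$ edges they considered the measures
\begin{equation}\label{model}
\nu_N^{(\mu)}(T)=\frac{e^{-\mu h(T)}}{Z_N}\,,\qquad Z_N=\sum_{T\in\cT_N}e^{-\mu h(T)}\,,
\end{equation}
where $h(T)$ is the height of $T$. Their main result (Theorems 3.7 and 4.5 of \cite{DU}; we use the numbering of the arXiv version) says that $\nu_N^{(\mu)}$ has a local limit $\nu^{(\mu)}$ for every $\mu\in\mathbb R$, and gives the measure of every ball. For $\mu<0$ the limit has one spine and subcritical branches. For $\mu>0$ it is the multi-spine Poisson tree, which Abraham, Bouaziz and Delmas \cite{ABD} had obtained by conditioning a BGW tree on the size of a distant generation.

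The case $\mu>0$ is the harder one. The proof in \cite{DU} starts from the trigonometric formula \cite{dBKR} for the number of trees of bounded height and finds the asymptotics of $Z_N$ by a saddle point argument, see also \cite{Guttmann}. A second such argument, with the branches sorted into large and small ones, bounds the measures of balls from below, and a combinatorial identity shows that the bounds add up to $1$. Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} have since sharpened the asymptotic enumeration and, among many other results, extended the local limit to positive parameters $\mu_N\to\mu\in[0,\infty)$.

Our aim is to prove the theorem of \cite{DU}, for all real $\mu$, without these estimates. As in \cite{ABD}, the measure of a ball is expressed through the ratio between a sum over forests and a sum over trees. For $\mu\geq0$ we estimate neither sum precisely. Instead we show that all limit points of the ratios satisfy one linear equation, and that positivity leaves this equation a single solution. The equation expresses conservation of mass, which is checked at the end of the argument in \cite{DU}. Here it comes first and produces the formula for the limit. In particular, the asymptotic formula for $Z_N$ at $\mu>0$ is neither used nor reproved. For $\mu<0$ we keep the idea of \cite{DU} that a simple pole dominates. Applying it to forests rather than trees removes the need for lower bounds in this case too.

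The two convexity arguments have classical models. Log-convexity of return probabilities is a standard route to ratio limits for reversible Markov chains, for which see \cite{Orey}. Our uniqueness proof imitates that of the Bohr--Mollerup theorem \cite{Artin}, and convexity has long been used to select solutions of the functional equations of branching processes \cite{Seneta,Hoppe}. The link between the Poisson tree and space-time harmonic functions of the BGW process is pointed out in \cite{ABD}.

In section 2 we introduce the forest partition functions and reduce local convergence to a statement about their ratios. That statement is proved for $\mu<0$ in section 3 and for $\mu\geq0$ in section 4. The resulting Theorems \ref{thm:neg} and \ref{thm:pos} together form the theorem of Durhuus and \"Unel. Section 5, which is not needed for the proof, derives the law of the spine and the volume growth.

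\section{Preliminaries}

\subsection{Trees and forests}

All trees are planar, locally finite and rooted at a vertex of degree $1$. We write $|T|$ for the number of edges of $T$ and $D_r(T)$ for the set of vertices at height $r$, that is, at distance $r$ from the root. The subtree spanned by the vertices of height at most $r$ is $B_r(T)$. The set $\cT_N$ has $C_{N-1}$ elements, where $C_n=\frac1{n+1}\binom{2n}{n}$. The space $\cT$ of finite and infinite trees carries the metric
\[
\mathrm{dist}(T,T')=\inf\{1/r\mid r\geq 1,\ B_r(T)=B_r(T')\}\,,
\]
and a local limit is a weak limit of Borel probability measures on $\cT$. Throughout, $T_0$ denotes a finite tree, $r$ its height and $K=|D_r(T_0)|$. The ball of radius $1/r$ around $T_0$ is
\[
\cB(T_0)=\{T\in\cT\mid B_r(T)=T_0\}\,.
\]

A \emph{$K$-forest} is a sequence of $K\geq1$ finite trees. Its size is the sum of their sizes, and its height is the largest of their heights. Let $Z_{K,N}$ be the sum of $e^{-\mu h(F)}$ over all $K$-forests $F$ of size $N$. Thus $Z_{1,N}=Z_N$, and $Z_{K,N}=0$ if $N<K$.

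The \emph{branch} at a non-root vertex is the tree formed by this vertex, its descendants and its parent, rooted at the parent. A finite tree in $\cB(T_0)$ is determined by its branches at the vertices of $D_r(T_0)$. These form an arbitrary $K$-forest, which shares $K$ edges with $T_0$. Hence
\begin{equation}\label{ball}
\nu_N^{(\mu)}(\cB(T_0))=e^{-\mu(r-1)}\,\frac{Z_{K,N-|T_0|+K}}{Z_N}\,.
\end{equation}
Similarly, a $K$-forest of size $N+K$, with $N\geq 1$, has some number $L\geq1$ of vertices at height $2$. Their branches form an arbitrary $L$-forest of size $N$, whose height is smaller by one. They can be shared out in order among the $K$ vertices at height $1$ in $\binom{K+L-1}{L}$ ways, so
\begin{equation}\label{rec}
Z_{K,N+K}=e^{-\mu}\sum_{L\geq1}\binom{K+L-1}{L}Z_{L,N}\,,\qquad K,N\geq1\,.
\end{equation}

\subsection{Ratios of partition functions}

In view of \eqref{ball}, we look for $g>0$ and finite numbers $\varphi_K$ such that
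\begin{equation}\label{ratio}
\frac{Z_{K,N+j}}{Z_N}\;\longrightarrow\;g^{-j}\varphi_K\qquad\text{for all $K\geq1$ and $j\in\mathbb Z$}\,.
\end{equation}
Necessarily $\varphi_K\geq 0$ and $\varphi_1=1$. The first lemma shows that no mass is lost in such a limit.

\begin{lem}\label{lem:eq}
If \eqref{ratio} holds along some sequence of values $N\to\infty$, then
\begin{equation}\label{eq}
g^{-K}\varphi_K=e^{-\mu}\sum_{L\geq1}\binom{K+L-1}{L}\varphi_L\,,\qquad K\geq1\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\binom{K+L-1}{L}=\frac{K}{K+L}\binom{K+L}{L}$, the terms with $L>M$ in \eqref{rec} are controlled by the same recursion for $K+1$:
\[
0\;\leq\; Z_{K,N+K}-e^{-\mu}\sum_{L=1}^M\binom{K+L-1}{L}Z_{L,N}\;\leq\;\frac KM\,Z_{K+1,N+K+1}\,.
\]
Divide by $Z_N$, let $N\to\infty$ along the sequence, and then let $M\to\infty$.
\end{proof}

\begin{lem}\label{lem:conv}
If \eqref{ratio} holds as $N\to\infty$ through all integers, then $\nu_N^{(\mu)}$ converges weakly to a probability measure $\nu^{(\mu)}$, carried by the infinite trees and determined by
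\begin{equation}\label{limit}
\nu^{(\mu)}(\cB(T_0))=e^{-\mu(r-1)}g^{|T_0|-K}\varphi_K\,.
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $p(T_0)$. By \eqref{ball}, it is the limit of $\nu_N^{(\mu)}(\cB(T_0))$. It equals $1$ for the only tree of height $1$. Moreover, \eqref{eq} says that $p(T_0)$ is the sum of $p(T_1)$ over the trees $T_1$ of height $r+1$ with $B_r(T_1)=T_0$. Kolmogorov's extension theorem therefore gives a unique probability measure on infinite trees satisfying \eqref{limit}.

Let $U\subseteq\cT$ be open. For each infinite $T\in U$, take the least $r$ with $\cB(B_r(T))\subseteq U$. This yields countably many disjoint balls inside $U$ that contain all its infinite trees. Fatou's lemma gives $\liminf\nu_N^{(\mu)}(U)\geq\nu^{(\mu)}(U)$, and the portmanteau theorem applies.
\end{proof}

\section{The case $\mu<0$}

\subsection{Partition functions}

In this section we set
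\[
q=e^{\mu}<1\,,\qquad x_c=\frac q{1+q}\,,\qquad g_c=\frac{q}{(1+q)^2}<\frac14\,.
\]

\begin{prop}\label{prop:pole}
There is $d>0$ such that, for each fixed $K\geq1$,
\[
Z_{K,N}=\frac{(1-q)^3}{(1+q)^2}\,Kx_c^{K-1}\,g_c^{-N}\big(1+O(e^{-dN})\big)\,.
\]
\end{prop}

\begin{proof}
For $|g|<\frac14$, let $X=\frac12(1-\sqrt{1-4g})$ be the sum of $g^{|T|}$ over all finite trees, and let $X_m$ be the sum over those of height at most $m$. The function $u=X/(1-X)$ has non-negative Taylor coefficients, so $|u(g)|\leq u(|g|)<1$. We also have $X=u/(1+u)$, $g=u/(1+u)^2$ and $u(g_c)=q$. Splitting a tree into its branches at height $2$ gives $X_{m+1}=g/(1-X_m)$, with $X_0=0$. The classical formula \cite{dBKR}
\[
X_m=X\,\frac{1-u^m}{1-u^{m+1}}
\]
follows by induction.

Choose $b\in(g_c,\frac14)$ with $u(b)^2<q$. Uniformly in $|g|\leq b$ and $m\geq0$,
\[
X_m^K=X^K\big(1-K(1-u)u^m\big)+O\big(u(b)^{2m}\big)\,.
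\]
The $K$-forests of height $m$ are counted by $X_m^K-X_{m-1}^K$. Hence, for $|g|<g_c$,
\[
\sum_NZ_{K,N}\,g^N=\sum_{m\geq1}q^{-m}\big(X_m^K-X_{m-1}^K\big)=\frac{KX^K(1-u)^2}{q-u}+E_K(g)\,,
\]
where $E_K$ is analytic for $|g|<b$. The denominator vanishes only at $g_c$, and there $X=x_c$ and $g_cu'(g_c)=q(1+q)/(1-q)$. The right-hand side is therefore the sum of
\[
\frac{(1-q)^3}{(1+q)^2}\cdot\frac{Kx_c^{K-1}}{1-g/g_c}
\]
and a function analytic for $|g|<b$. Taking Taylor coefficients proves the claim.
\end{proof}

\subsection{The local limit}

\begin{thm}\label{thm:neg}
For $\mu<0$, the measures $\nu_N^{(\mu)}$ converge weakly to the probability measure on infinite trees determined by
\begin{equation}\label{neg}
\nu^{(\mu)}(\cB(T_0))=K\,e^{-\mu(r-1)}\,g_c^{|T_0|-K}\,x_c^{K-1}\,,
\end{equation}
where $T_0$ is any finite tree, $r=h(T_0)$ and $K=|D_r(T_0)|$.
\end{thm}

\begin{proof}
Proposition \ref{prop:pole} gives \eqref{ratio} with $g=g_c$ and $\varphi_K=Kx_c^{K-1}$. Apply Lemma \ref{lem:conv}.
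\end{proof}

\section{The case $\mu\geq0$}

\subsection{Partition functions}

We collect the forests of size $N\geq1$ in the polynomial
\[
G_N(s)=\sum_{K\geq1}Z_{K,N}\,s^K\,.
\]

\begin{lem}\label{lem:four}
For $0<s\leq1$, the ratio $G_{N+1}(s)/G_N(s)$ is non-decreasing in $N$ and tends to $4$.
\end{lem}

\begin{proof}
Tracing the contours of its trees one after another identifies a forest of size $N$ with a walk from $0$ to $0$ on the non-negative integers, with $2N$ steps $\pm1$. The height of the forest is the maximum of the walk, and each tree accounts for two crossings of the edge $\{0,1\}$. Let $J_m$ be the symmetric adjacency matrix of the path $0,1,\dots,m$, with weight $\sqrt s$ on that edge and weight $1$ on the others. Let $v$ be the unit vector at $0$. The sum of $s^K$ over all forests of size $N$ and height at most $m$ is then $a_{m,N}=\langle v,J_m^{2N}v\rangle=\|J_m^Nv\|^2$. By Cauchy--Schwarz,
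\[
a_{m,N}=\langle J_m^{N-1}v,J_m^{N+1}v\rangle\leq\sqrt{a_{m,N-1}\,a_{m,N+1}}\,.
\]
For $\mu>0$ we have $e^{-\mu h}=(1-e^{-\mu})\sum_{m\geq h}e^{-\mu m}$, and so
\[
G_N(s)=(1-e^{-\mu})\sum_{m\geq1}e^{-\mu m}a_{m,N}\,.
\]
A second use of Cauchy--Schwarz gives $G_N(s)^2\leq G_{N-1}(s)G_{N+1}(s)$ for $N\geq2$. For $\mu=0$ this is just the inequality for $a_{m,N}$ with $m=N+1$.

Thus the ratio is non-decreasing, and its limit $\lambda$ is also the limit of $G_N(s)^{1/N}$. There are at most $4^N$ walks, each of weight at most $1$, so $\lambda\leq4$. Forests made of $k$ trees of size $n$ give $G_{kn}(s)\geq e^{-\mu n}(sC_{n-1})^k$. Letting $k\to\infty$ we get $\lambda\geq(sC_{n-1})^{1/n}$, which tends to $4$ as $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:sub}
Every sequence of values $N\to\infty$ has a subsequence along which \eqref{ratio} holds with $g=\frac14$ and some finite numbers $\varphi_K$.
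\end{cor}

\begin{proof}
The case $K=1$ of \eqref{rec} reads $Z_{N+1}=e^{-\mu}G_N(1)$. For fixed $j$ and large $N$ we thus have $Z_{K,N+j}/Z_N\leq e^\mu G_{N+j}(1)/G_{N-1}(1)$, which by Lemma \ref{lem:four} is bounded uniformly in $K$ and $N$. Pass to a diagonal subsequence along which each $Z_{K,N+j}/Z_N$ has a limit $\varphi_{K,j}$. For $0<s<1$, dominated convergence and Lemma \ref{lem:four} give
\[
\sum_{K\geq1}\varphi_{K,j}\,s^K=\lim\frac{G_{N+j}(s)}{Z_N}=4^j\lim\frac{G_N(s)}{Z_N}=4^j\sum_{K\geq1}\varphi_{K,0}\,s^K\,.
\]
Hence $\varphi_{K,j}=4^j\varphi_{K,0}$.
\end{proof}

\subsection{Uniqueness and the local limit}

It remains to solve \eqref{eq} for $g=\frac14$. We use the convention $0^0=1$.

\begin{lem}\label{lem:unique}
If non-negative numbers $\varphi_K$ satisfy \eqref{eq} with $g=\frac14$, and $\varphi_1=1$, then
\begin{equation}\label{phi}
\varphi_K=2^{1-K}\sum_{R=1}^K\binom KR\frac{\mu^{R-1}}{(R-1)!}\,,\qquad K\geq 1\,.
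\end{equation}
\end{lem}

\begin{proof}
For $t\geq0$, set
\[
\Phi(t)=\sum_{K\geq1}\varphi_K\Big(\frac{2t}{1+t}\Big)^{K-1}\in[1,\infty]\,,\qquad H(t)=\frac{\Phi(t)}{(1+t)^2}\,.
\]
Multiply \eqref{eq} by $x^{K-1}$, where $x=\frac{t}{2(1+t)}$, and sum over $K$. Since $\sum_{K\geq1}\binom{K+L-1}{L}x^{K-1}=(1-x)^{-L-1}$ and $\frac1{1-x}=\frac{2(t+1)}{t+2}$, we obtain $\Phi(t)=e^{-\mu}\big(\frac{t+1}{t+2}\big)^2\Phi(t+1)$. Thus
\begin{equation}\label{shift}
H(t+1)=e^\mu H(t)\,,\qquad H(0)=1\,.
\end{equation}
In particular $\Phi$ is finite at the integers, and being non-decreasing it is finite everywhere.

We claim that $H(t)=e^{\mu t}$ on $[0,1]$. Fix $a\geq0$ and $t\in[0,1]$, and let $y=a+n$ with $n\geq1$ an integer. With $\ell(y)=\ln\frac{2y}{1+y}$, define $\theta_n\in[0,1]$ by
\[
\ell(y+t)=(1-\theta_n)\,\ell(y)+\theta_n\,\ell(y+1)\,.
\]
Since $\ell'(y)=\frac1{y(y+1)}$, the mean value theorem shows that $\theta_n\to t$ as $n\to\infty$. The series $\Phi(y)=\sum_K\varphi_Ke^{(K-1)\ell(y)}$ has non-negative terms, so H\"older's inequality gives $\Phi(y+t)\leq\Phi(y)^{1-\theta_n}\Phi(y+1)^{\theta_n}$. Combining this with \eqref{shift},
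\[
\frac{H(a+t)}{H(a)}=\frac{H(y+t)}{H(y)}\leq\frac{\Phi(y+t)}{\Phi(y)}\leq\Big(e^\mu\,\frac{(y+2)^2}{(y+1)^2}\Big)^{\theta_n}\;\longrightarrow\; e^{\mu t}\,.
\]
So $H(a+t)\leq e^{\mu t}H(a)$. Using this twice, we get
\[
e^\mu=H(1)\leq e^{\mu(1-t)}H(t)\leq e^{\mu}H(0)=e^\mu\,,
\]
which proves the claim. In the variable $z=\frac t{1+t}\in[0,\frac12]$ it reads
\[
\sum_{K\geq1}\varphi_K(2z)^{K-1}=\frac{e^{\mu z/(1-z)}}{(1-z)^2}=\sum_{R\geq1}\frac{\mu^{R-1}}{(R-1)!}\,\frac{z^{R-1}}{(1-z)^{R+1}}\,.
\]
The coefficient of $z^{K-1}$ in the last fraction is $\binom KR$, and \eqref{phi} follows.
\end{proof}

\begin{thm}\label{thm:pos}
For $\mu\geq0$, the measures $\nu_N^{(\mu)}$ converge weakly to the probability measure on infinite trees determined by
\begin{equation}\label{pos}
\nu^{(\mu)}(\cB(T_0))=e^{-\mu(r-1)}\,4^{-|T_0|}\,2^{K+1}\sum_{R=1}^K\binom KR\frac{\mu^{R-1}}{(R-1)!}\,,
\end{equation}
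where $T_0$ is any finite tree, $r=h(T_0)$ and $K=|D_r(T_0)|$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:eq} and \ref{lem:unique}, the numbers $\varphi_K$ in Corollary \ref{cor:sub} are given by \eqref{phi}, whatever the subsequence. Hence \eqref{ratio} holds along the full sequence, with $g=\frac14$ and these $\varphi_K$. Apply Lemma \ref{lem:conv}.
\end{proof}

\begin{remark}
The proof also gives the extension in \cite{ACMU}: if $0\leq\mu_N\to\mu<\infty$, then $\nu_N^{(\mu_N)}\to\nu^{(\mu)}$. Indeed, the ratios in Lemma \ref{lem:four} are continuous in $\mu$, so by Dini's theorem they converge uniformly for $\mu$ in compact subsets of $[0,\infty)$. Lemmas \ref{lem:eq} and \ref{lem:conv} and Corollary \ref{cor:sub} then hold with the same proofs when every quotient with denominator $Z_N$ is evaluated at $\mu_N$.
\end{remark}

\section{Properties of the local limit}

\subsection{The spine}

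The spine of an infinite tree is spanned by the vertices with infinitely many descendants. To describe it for all $\mu$ at once, put
\[
\mu_+=\max(\mu,0)\,,\qquad q=\min(e^\mu,1)\,,\qquad x=\frac q{1+q}\,.
\]
Let $\pi(n)=(1-x)x^n$, $n\geq0$. This geometric law has mean $q$ and variance $q(1+q)$. The following construction is that of Kesten's tree \cite{Kesten} for $\mu\leq0$ and of the Poisson tree \cite{ABD,DU} for $\mu>0$.

Let $R_1=1$, and let the increments $R_{r+1}-R_r$ be independent Poisson variables of mean $\mu_+$. Build a tree $S$ with $R_r$ vertices at height $r$, choosing the parent map from height $r+1$ to height $r$ uniformly among the $\binom{R_{r+1}-1}{R_r-1}$ order preserving surjections, independently for each $r$. For $\mu\leq0$, $S$ is a half-line. A non-root vertex of $S$ with $n$ children has $n+1$ \emph{sectors}, before, between and after these children. Insert in each sector a $\pi$-distributed number of new children, and let each of them start a BGW process with offspring law $\pi$, all independently. Call the result $\hat T$. Since $q\leq1$, these processes die out almost surely, so $S$ is the spine of $\hat T$.

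\begin{prop}\label{prop:spine}
For every real $\mu$, the law of $\hat T$ is $\nu^{(\mu)}$.
\end{prop}

\begin{proof}
Fix $T_0$ and a set $D\subseteq D_r(T_0)$ of $R\geq1$ vertices. Let $S_0$ be the subtree spanned by $D$ and the root. The probabilities of the successive generations of $S$ telescope to
\[
\mathbb P(B_r(S)=S_0)=e^{-\mu_+(r-1)}\frac{\mu_+^{R-1}}{(R-1)!}\,.
\]
Below height $r$ there are $2|S_0|-R-1$ sectors of $S_0$, and $|T_0|-|S_0|-K+R$ vertices of $T_0$ outside $S_0$. Together they must produce $|T_0|-|S_0|$ children, in prescribed numbers. So the probability that $B_r(\hat T)=T_0$, with $D$ as the set of spine vertices at height $r$, is
\[
e^{-\mu_+(r-1)}\frac{\mu_+^{R-1}}{(R-1)!}\,(1-x)^{|T_0|+|S_0|-K-1}\,x^{|T_0|-|S_0|}\,.
\]
Now sum over $D$. If $\mu\geq0$, then $x=\frac12$ and we get \eqref{pos}. If $\mu<0$, only the $K$ sets with $R=1$ contribute, and they have $|S_0|=r$. Since $x=x_c$, $x(1-x)=g_c$ and $(1-x)/x=e^{-\mu}$, we get \eqref{neg}.
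\end{proof}

\subsection{Volume growth}

The transition from linear through quadratic to cubic growth now follows from a martingale argument. The almost sure statements below remove the logarithmic factors from the bounds on $|B_r|$ in Proposition 3.10 and Theorem 4.11 of \cite{DU}.

\begin{cor}
Under $\nu^{(\mu)}$, the following hold as $r\to\infty$.
\begin{itemize}
\item[i)] If $\mu<0$, then $|B_r|\sim\frac{1+q}{1-q}\,r$ almost surely, and $\mathbb E|B_r|$ has the same equivalent.
\item[ii)] If $\mu\geq0$, then $\mathbb E|B_r|=r^2+\frac\mu3(r^3-r)$.
\item[iii)] If $\mu>0$, then $|D_r|\sim\mu r^2$ and $|B_r|\sim\frac\mu3r^3$ almost surely.
\end{itemize}
\end{cor}

\begin{proof}
Put $d_r=|D_r(\hat T)|$, so that $|B_r|=d_1+\dots+d_r$. At height $r$ there are $R_r+R_{r+1}$ sectors and $d_r-R_r$ vertices outside $S$. Given $S$ and the construction up to height $r$, the number $d_{r+1}-R_{r+1}$ is thus a sum of $d_r+R_{r+1}$ independent variables of law $\pi$. Hence
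\begin{equation}\label{mart}
d_{r+1}=q\,d_r+(1+q)R_{r+1}+\Delta_r\,,
\end{equation}
where the $\Delta_r$ are martingale differences with $\mathbb E\Delta_r^2=q(1+q)\,\mathbb E(d_r+R_{r+1})$. Taking expectations and using $\mathbb ER_{r+1}=1+\mu_+r$, we find $\mathbb Ed_r\to\frac{1+q}{1-q}$ for $\mu<0$, and $\mathbb Ed_r=\mu r(r-1)+2r-1$ for $\mu\geq0$. This proves the statements about means.

Let $\alpha=1$ if $\mu<0$ and $\alpha=2$ if $\mu>0$. Then $\mathbb E\Delta_r^2=O(r^{2\alpha-2})$, so the martingale $\sum_r r^{-\alpha}\Delta_r$ is bounded in $L^2$ and converges almost surely. By Kronecker's lemma, $\Delta_1+\dots+\Delta_r=o(r^\alpha)$. Now sum \eqref{mart} over $r$. For $\mu<0$ we get $|B_{r+1}|=q|B_r|+(1+q)r+o(r)$, and i) follows by iteration because $q<1$. For $\mu>0$ we get $d_r=2(R_2+\dots+R_r)+o(r^2)$, and iii) follows because $R_r\sim\mu r$ by the strong law of large numbers.
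\end{proof}

\end{document}
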